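\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\PP}{{\bf P}}
\newcommand{\RR}{{\bf R}}
\newcommand{\TT}{{\bf T}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{{\bf Lagrangian torus fibration of Fermat type quintics:}\\
{\Large {\bf the gradient flow in action-angle coordinates}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ruan's theorem that gradient flow from the large complex limit produces a Lagrangian torus fibration of a Fermat type quintic, including the description of all singular fibers. The K\"ahler metric is not perturbed, and the proof covers every parameter $|\psi|>1$.
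\end{abstract}
\tableofcontents

\section{Introduction and background}
This paper gives a short, self-contained proof of the main theorem of W.-D. Ruan's paper \cite[Theorem 3.1]{R1}. The theorem concerns the quintics
\[
X_\psi=\{Q=5\psi P\}\subset\PP^4,\qquad P=z_1z_2z_3z_4z_5,\quad Q=z_1^5+\cdots+z_5^5,
\]
and their large complex limit $X_\infty=\{P=0\}$. It says that the normalized gradient flow of $\re(P/Q)$ carries the toric fibration of $X_\infty$ to a Lagrangian fibration of $X_\psi$. The fibers are smooth 3-tori, or 3-tori in which 50 circles, 25 circles or 5 two-tori have been collapsed to points.

Such fibrations are of interest because of the proposal of Strominger, Yau and Zaslow \cite{SYZ}, in which the mirror of a Calabi-Yau manifold is obtained by dualizing a special Lagrangian torus fibration. Ruan's theorem is a symplectic version of the existence part of this proposal.

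The difficulty is that the vector field blows up along ${\rm Sing}(X_\infty)$, and is worst where this set meets $\{Q=0\}$. In \cite{R1} the analysis at these points is deferred to \cite{R2}, which contains the only complete proof known to us. There the K\"ahler form is perturbed to a toroidal one, explicit singular flows are shown to be stable under perturbation, and the result is carried back to the Fubini-Study form by a symplectomorphism. Later, Harada and Kaveh \cite{HK} proved that gradient flows of this kind extend continuously to a singular fiber, but continuity does not tell us what is collapsed. Real oriented blow-ups \cite{KN} give topological torus fibrations \cite{Ar}. After a modification of the K\"ahler form they also give Lagrangian fibrations of large regions of a degenerating Calabi-Yau manifold \cite{FP}.

Our idea is to change coordinates instead of changing the metric. Up to reparametrization, the flow is the Hamiltonian flow of $\arg(P/Q)$. In the action-angle coordinates $z_j=\sqrt{\rho_j}\,e^{i\theta_j}$ this Hamiltonian is $\sum\theta_j-\arg Q$. Away from $\{Q=0\}$ it is $C^2$ up to the boundary of the moment simplex, and its flow satisfies $\dot\rho_j=1$ on the facet $\rho_j=0$. So the flow has no singularity at all in these coordinates, and the fibers can be read off from the equation $\sum\theta_j=\arg Q$. The set $\{Q=0\}$ is handled by one inequality: a flow line running toward $X_\infty$ is repelled by it.

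Section 2 describes the fibration of $X_\infty$. Section 3 proves the theorem for the Fubini-Study metric and real $\psi>1$. Section 4 extends it to complex $\psi$ and to all torus invariant K\"ahler metrics. Section 5 compares the argument with earlier ones. No result of \cite{R1} or \cite{R2} is used.

\section{The fibration of the large complex limit}
We represent points of $\PP^4$ by unit vectors $z\in{\bf C}^5$. Then $|P|$, $|Q|$ and $\rho_j=|z_j|^2$ are functions on $\PP^4$, and $|Q|\le1$. We use the Fubini-Study metric for which $S^9\to\PP^4$ is a Riemannian submersion. Its K\"ahler form is
\begin{equation}\label{omega}
\omega=\tfrac12\sum_j d\rho_j\wedge d\theta_j,\qquad \theta_j=\arg z_j .
\end{equation}
The map $\rho=(\rho_1,\dots,\rho_5)$ sends $\PP^4$ onto the simplex $\Delta=\{\rho_j\ge0,\ \sum\rho_j=1\}$, and $X_\infty=\rho^{-1}(\partial\Delta)$. For $p\in\partial\Delta$ put
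\[
I=I(p)=\{j: p_j=0\},\qquad k=|I|,\qquad L_p=\rho^{-1}(p)\cong T^{4-k}.
\]
If $k=1$, then $L_p$ is a Lagrangian torus in the smooth part of $X_\infty$. If $k\ge2$, it lies in ${\rm Sing}(X_\infty)$. Let
\[
B=\{P=Q=0\},\qquad \Sigma=B\cap{\rm Sing}(X_\infty),\qquad \tilde\Gamma=\rho(\Sigma).
\]
As in \cite{R1}, we single out three subsets of $\partial\Delta$.
\begin{itemize}
\item $\tilde\Gamma^2$ consists of the $p$ with $k=2$ for which the three numbers $p_j^{5/2}$, $j\notin I$, satisfy the strict triangle inequalities.
\item $\tilde\Gamma^1$ consists of the $p$ with $k=2$ for which one of these numbers is the sum of the other two.
\item $\tilde\Gamma^0$ consists of the midpoints of the ten edges. Here $k=3$.
\end{itemize}

\begin{lm}\label{count}
We have $\tilde\Gamma=\tilde\Gamma^2\cup\tilde\Gamma^1\cup\tilde\Gamma^0$. The set $L_p\cap\Sigma$ has $50$, $25$ or $5$ points for $p$ in $\tilde\Gamma^2$, $\tilde\Gamma^1$ or $\tilde\Gamma^0$ respectively.
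\end{lm}
\begin{pf}
We may assume $k\ge2$. Normalize $\theta_m=0$ for one $m\notin I$, and solve $\sum_{j\notin I}p_j^{5/2}e^{5i\theta_j}=0$ for the numbers $e^{5i\theta_j}$. For $k=2$ we are closing up a triangle with given sides. There are two solutions over $\tilde\Gamma^2$, one over $\tilde\Gamma^1$ and none elsewhere, and each gives $5^2$ points of $L_p$. For $k=3$ there is a solution only when the two nonzero $p_j$ are equal. It is then unique and gives $5$ points. For $k=4$ there is no solution.
\end{pf}

\section{The fibration given by the gradient flow}
\subsection{The vector field}
Put $s=P/Q$, $f=\re s$ and $Y_t=\{P=tQ\}$, so that $Y_0=X_\infty$ and $Y_{1/(5\psi)}=X_\psi$. For $t\ne0$, both $P$ and $Q$ vanish on $Y_t$ exactly along $B$. At a singular point of such a $Y_t$ we have $P=5tz_j^5$ for all $j$. This forces $P\ne0$, and taking the product over $j$ gives $(5t)^5=1$. So $Y_t$ is smooth for $0<|t|<1/5$. We fix $\psi>1$ and put $\tau=1/(5\psi)$.

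Let $M$ be the manifold of pairs $(z,t)$, where $-1/5<t<1/5$ and $z$ is a smooth point of $Y_t$. At each point of $M$ there is a unique vector $V$ normal to $Y_t$ such that $\partial_t+V$ is tangent to $M$. In an affine chart the tangency condition reads
\[
d(P-tQ)(V)=Q .
\]
Hence $V$ is smooth on $M$ and vanishes along $B$. Off $B$ the condition says $ds(V)=1$, so by the Cauchy-Riemann equations
\[
V=\nabla f/|\nabla f|^2 .
\]
This is the vector field of \cite{R1}.

Since $TY_t$ is a complex subspace orthogonal to $V$, the field $\partial_t+V$ lies in the kernel of the pull-back of $\omega$ to $M$. By Cartan's formula its flow preserves this form. As the $Y_t$ are compact, we obtain symplectomorphisms
\[
\phi_t:X_\psi\to Y_t,\qquad 0<t<1/5,\qquad \phi_\tau={\rm id},
\]
which fix $B$ pointwise.

Off $\{PQ=0\}$ put $a=\nabla\log|P|$ and $b=\nabla\log|Q|$. On $Y_t\setminus B$ with $t>0$ we have $\nabla f=t\,\nabla\log|s|$, so
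\begin{equation}\label{V}
V=\frac{a-b}{t\,|a-b|^2}.
\end{equation}

\begin{lm}\label{est}
There are constants $c,C>0$ such that
\[
|a|^2\ge c|P|^{-2/5}-C,\qquad |b|^2\ge c|Q|^{-2}-C,\qquad |\langle a,b\rangle|\le C|Q|^{-1}.
\]
\end{lm}
\begin{pf}
The Euclidean gradients of $\log|P|$ and $\log|Q|$ on ${\bf C}^5$ are $(1/\bar z_j)_j$ and $(5\bar z_j^4/\bar Q)_j$. At $z\in S^9$, each is the horizontal lift of $a$ or $b$ plus the radial vector $5z$. Therefore
\begin{align*}
|a|^2+25&=\sum\rho_j^{-1}\ \ge\ 5|P|^{-2/5},\\
|b|^2+25&=25|Q|^{-2}\sum\rho_j^4\ \ge\ \tfrac15|Q|^{-2},\\
|\langle a,b\rangle+25|&=\Big|\re\sum\frac{5z_j^5}{\rho_jQ}\Big|\ \le\ 5|Q|^{-1}.
\end{align*}
We used the inequality of arithmetic and geometric means, the convexity of $x^4$, and $\sum|z_j|^3\le1$. Since $|Q|\le 1$, we can take $c=1/5$ and $C=30$.
\end{pf}

\subsection{The limit of the flow and the smooth part of $X_\infty$}
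\begin{prop}\label{limit}
As $t\to0^+$, the maps $\phi_t$ converge uniformly to a continuous map $r:X_\psi\to X_\infty$ with the following properties.

(i) $r^{-1}(x)=\{x\}$ for every $x\in B$.

(ii) Over the smooth part of $X_\infty$, the map $r$ is a symplectomorphism.
\end{prop}
\begin{pf}
By Lemma \ref{est}, $|b|^2-2\langle a,b\rangle$ is bounded below by a quadratic in $|Q|^{-1}$ with positive leading coefficient, hence by a constant. On $Y_t$ we have $|P|=t|Q|\le t$. So for all sufficiently small $t>0$,
\begin{equation}\label{speed}
|a-b|^2\ge\tfrac c2\,t^{-2/5}\quad\text{on }Y_t\setminus B .
\end{equation}
By (\ref{V}), $\sup_{Y_t}|V|=O(t^{-4/5})$. This is integrable at $t=0$, so $\phi_t$ converges uniformly. The limit $r$ takes values in $X_\infty$ and fixes $B$ pointwise.

Along the flow line of a point $y\notin B$,
\[
\frac{d}{dt}\log|Q|=\langle b,V\rangle=\frac{\langle a,b\rangle-|b|^2}{t\,|a-b|^2}.
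\]
By Lemma \ref{est} there is a $\delta>0$ such that this is negative whenever $|Q|<\delta$. Thus a small $|Q|$ increases as $t$ decreases, and
\begin{equation}\label{repel}
|Q(\phi_t(y))|\ge\min(|Q(y)|,\delta)>0\qquad(0<t\le\tau).
\end{equation}
Hence $r(y)\notin B$, which proves (i).

If $x$ is a smooth point of $X_\infty$, then $\partial_t+V$ is smooth near $(x,0)\in M$. Exactly one flow line converges to $x$, namely the integral curve through $(x,0)$, and it continues to $t=\tau$. So over the smooth part, $r$ is inverse to the time $\tau$ flow of $\partial_t+V$. This proves (ii).
\end{pf}

\subsection{The flow in action-angle coordinates}
Let $\TT$ be the quotient of $(\RR/2\pi{\bf Z})^5$ by the diagonal circle, and let
\[
\pi:\Delta\times\TT\to\PP^4,\qquad \pi(\rho,\theta)=\big[\sqrt{\rho_1}\,e^{i\theta_1}:\dots:\sqrt{\rho_5}\,e^{i\theta_5}\big].
\]
We use $\pi$ to identify ${\rm int}(\Delta)\times\TT$ with $\{P\neq0\}$. Formula (\ref{omega}) defines a symplectic form on all of $A\times\TT$, where $A=\{\sum\rho_j=1\}\subset\RR^5$. Extend $Q$ by
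\[
Q=\sum_j\max(\rho_j,0)^{5/2}\,e^{5i\theta_j}.
\]
This expression is $C^2$, because $5/2>2$. The functions $|Q|$ and
\[
H=\sum_j\theta_j-\arg Q\ \in\ \RR/2\pi{\bf Z}
\]
are invariant under the diagonal circle. So $H$ is a $C^2$ function on the open set $\Omega=\{Q\ne0\}\subset A\times\TT$.

Define the $C^1$ vector field $W$ on $\Omega$ by $\iota_W\omega=\frac12dH$, and let $\gamma_u$ be its local flow. The maps $\gamma_u$ are $C^1$ and preserve $H$. They also preserve $\omega$, since the linearized equation has infinitesimally symplectic coefficients. Hamilton's equation for $\rho_j$, over $\Delta$, is
\begin{equation}\label{key}
\dot\rho_j=\frac{\partial H}{\partial\theta_j}=1-5\re\frac{z_j^5}{Q}.
\qquad\text{In particular $\dot\rho_j=1$ where $\rho_j=0$.}
\end{equation}

Over the interior of $\Delta$ we have $H=\arg s$. The Cauchy-Riemann equations for $\log s$ then give $W=\frac12\nabla\log|s|$. Consequently, on the real hypersurface $Z=\bigcup_{0<t<1/5}(Y_t\setminus B)$,
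\begin{equation}\label{WV}
W=\tfrac12\,t\,|a-b|^2\,V.
\end{equation}
Let $G:Z\to X_\psi\setminus B$ be the map that equals $\phi_t^{-1}$ on $Y_t\setminus B$. It is smooth, $\ker dG=\RR W$, and $G^*\omega=\omega|_Z$.

Now put
\[
N=\{(\rho,\theta)\in\Omega:\ \rho\in\partial\Delta,\ H=0\}.
\]
Let $n\in N$. By (\ref{key}), the orbit $\gamma_u(n)$ lies over the interior of $\Delta$ for small $u>0$. Along it $\arg s=0$, and $|s|\to0$ as $u\to0$. So it lies in $Z$, and we may define
\[
\Psi(n)=G(\gamma_\epsilon(n))\qquad(\epsilon>0\text{ small}).
\]
By (\ref{WV}) this does not depend on $\epsilon$. One $\epsilon$ serves for all points of $N$ near $n$, so $\Psi$ is continuous.

\begin{prop}\label{homeo}
The map $\Psi:N\to X_\psi\setminus B$ is a homeomorphism, and $r\circ\Psi=\pi$.
\end{prop}
\begin{pf}
By construction, the flow line $\phi_t(\Psi(n))$ converges in $\Delta\times\TT$ to $n$ as $t\to0$. Hence $\Psi$ is injective and $r\circ\Psi=\pi$.

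Let $y\in X_\psi\setminus B$. The curve $\phi_t(y)$, $0<t\le\tau$, is a reparametrized orbit of $W$. By (\ref{repel}) it stays in a compact subset of $\Omega$. By (\ref{WV}) and (\ref{speed}), the time $u$ of the flow of $W$ satisfies $du/dt=O(t^{-3/5})$, so the whole curve takes finite $u$-time. It therefore issues from a point $n\in\Omega$. By continuity $H(n)=0$ and $\rho(n)\in\partial\Delta$. So $n\in N$ and $\Psi(n)=y$.

Finally, $r\circ\Psi=\pi:N\to X_\infty\setminus B$ is proper, so $\Psi$ is proper. A proper continuous bijection of locally compact Hausdorff spaces is a homeomorphism.
\end{pf}

Fix $p\in\partial\Delta$ and let $N_p=N\cap\{\rho=p\}$. Normalize $\theta_m=0$ for one $m\notin I$. The other $\theta_j$ with $j\notin I$ are coordinates on $L_p$, and $Q$ depends only on them. Choose $l\in I$. The equation $\sum\theta_j=\arg Q$ determines $\theta_l$ uniquely and smoothly, and leaves the other $k-1$ angles indexed by $I$ free. Thus $N_p$ is a smooth 3-manifold, and
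\begin{equation}\label{product}
N_p=(L_p\setminus B)\times T^{k-1},\qquad\text{with $\pi$ the first projection.}
\end{equation}

\begin{lm}\label{lag}
The restriction $\Psi|_{N_p}$ is a $C^\infty$ Lagrangian embedding.
\end{lm}
\begin{pf}
Locally $\Psi=G\circ\gamma_\epsilon$. By (\ref{key}), $W$ is nowhere tangent to $N_p$. Since $d\gamma_\epsilon$ is invertible and preserves $W$, and $\ker dG=\RR W$, the map $\Psi|_{N_p}$ is a $C^1$ immersion. It is an embedding by Proposition \ref{homeo}. It pulls $\omega$ back to $\omega|_{N_p}$, which is zero because $\rho$ is constant on $N_p$.

It remains to improve $C^1$ to $C^\infty$. Work in linear coordinates near $n_0\in N_p$. Over $\Delta$, the field $W$ is there a smooth function of $\rho$, $\theta$ and the $\sqrt{\rho_j}$ with $j\in I$. For $n\in N_p$ and $v\in E=C^0([0,\epsilon],\RR^8)$ put $x(u)=n+\int_0^uv$ and $v_j=d\rho_j(v)$. Let $v^0(u)=W(\gamma_u(n_0))$. By (\ref{key}), if $\epsilon$ is small and $v$ is near $v^0$, then $v_j>1/2$ for $j\in I$. For these $j$,
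\[
\sqrt{\rho_j(x(u))}=\sqrt u\,\Big(\int_0^1v_j(\lambda u)\,d\lambda\Big)^{1/2},
\]
and the integral stays away from zero. Hence $(n,v)\mapsto v-W\circ x\in E$ is $C^\infty$ near $(n_0,v^0)$, being built from bounded affine maps and composition with smooth functions. It vanishes at $(n_0,v^0)$. Its derivative in $v$ differs from the identity by an operator of norm at most $\epsilon\sup|dW|$, which is less than $1$ for small $\epsilon$. The implicit function theorem gives a solution of $v=W\circ x$ that is $C^\infty$ in $n$. For this solution $x(\epsilon)=\gamma_\epsilon(n)$, so $\gamma_\epsilon|_{N_p}$ is $C^\infty$ near $n_0$.
\end{pf}

\subsection{Structure of the fibers}
We can now prove Ruan's theorem.

\begin{theorem}\label{main}
Let $\psi>1$. The flow of $V$ defines a continuous surjection $F=\rho\circ r:X_\psi\to\partial\Delta$, which is a topological $T^3$-bundle over $\partial\Delta\setminus\tilde\Gamma$. Each fiber $F^{-1}(p)$ is a $C^\infty$ Lagrangian submanifold outside the finite set $L_p\cap\Sigma$, and is of one of the following types.

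(i) If $p\notin\tilde\Gamma$, it is a smooth Lagrangian $3$-torus.

(ii) If $p\in\tilde\Gamma^2$, it is a $3$-torus in which each of $50$ circles is collapsed to a point.

(iii) If $p\in\tilde\Gamma^1$, it is a $3$-torus in which each of $25$ circles is collapsed to a point.

(iv) If $p\in\tilde\Gamma^0$, it is a $3$-torus in which each of $5$ two-tori is collapsed to a point.

\noindent In (ii)--(iv) the resulting singular points are the points of $L_p\cap\Sigma$.
\end{theorem}
\begin{pf}
Over the open facets of $\Delta$, Proposition \ref{limit}(ii) identifies $F$ symplectically with the toric fibration of the smooth part of $X_\infty$. This settles the case $k=1$.

Let $k\ge2$, so that $L_p\cap B=L_p\cap\Sigma$. Using (\ref{product}), define a map on the 3-torus $L_p\times T^{k-1}$ by
\[
e(x,\vartheta)=\begin{cases}\Psi(x,\vartheta),&x\notin\Sigma,\\ x,&x\in\Sigma.\end{cases}
\]
By Propositions \ref{limit}(i) and \ref{homeo}, its image is $r^{-1}(L_p)=F^{-1}(p)$, and $r(e(x,\vartheta))=x$. Its only identifications collapse each torus $\{x\}\times T^{k-1}$ with $x\in\Sigma$ to the point $x$. Off these tori it is a smooth Lagrangian embedding, by Lemma \ref{lag}.

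The map $e$ is also continuous along these tori. Indeed, if $x_\nu\to x\in\Sigma$, then any limit point $y$ of $e(x_\nu,\vartheta_\nu)$ in the compact space $X_\psi$ satisfies $r(y)=x$. So $y=x$ by Proposition \ref{limit}(i). A continuous surjection from a compact space to a Hausdorff space is a quotient map. Statements (i)--(iv) now follow from Lemma \ref{count}. Near a point of $L_p\cap\Sigma$ the fiber is a cone over $T^2$ if $k=2$, and over two copies of $T^2$ if $k=3$, so this point is singular.

It remains to check local triviality at $p\notin\tilde\Gamma$ with $k\ge2$. Take $l\in I$. For a small connected neighborhood $U$ of $p$ in $\partial\Delta$, we have $Q\ne0$ and, by (\ref{key}), $\partial H/\partial\theta_l>0$ on $U\times\TT$. On each $\theta_l$-circle $H$ has degree one, as it does over $p$, so it has exactly one zero. Forgetting $\theta_l$ is therefore a proper continuous bijection from $N\cap\{\rho\in U\}$ to $U\times T^3$. Combined with $\Psi$, it trivializes $F$ over $U$.
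\end{pf}

\noindent{\bf Remark:} If $\psi=|\psi|e^{i\alpha}$ with $|\psi|>1$, replace $Q$ by $e^{-i\alpha}Q$ and put $\tau=1/(5|\psi|)$. The proof is unchanged.

\section{Other invariant metrics}
In \cite[Section 2]{R1} any torus invariant K\"ahler metric is allowed in place of the Fubini-Study metric. Our proof has the same scope.

\begin{theorem}\label{general}
Theorem \ref{main} holds for all $|\psi|>1$, with $\omega$ and $V$ defined by any smooth $\TT$-invariant K\"ahler metric on $\PP^4$.
\end{theorem}
\begin{pf}
The preceding remark takes care of the phase of $\psi$. The particular metric was used only in Lemma \ref{est} and in formula (\ref{omega}). We keep the functions $|P|$, $|Q|$ and $\rho_j$ as before.

The first two inequalities of Lemma \ref{est} persist because any two metrics on $\PP^4$ are comparable. For the third, cover $\PP^4$ by five closed polydiscs, such as $|x_j|\le1$ with $x_j=z_j/z_5$. On this one put $q=1+\sum x_j^5$. Then
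\[
2q\,\partial\log|Q|=\beta:=\sum_{j=1}^4\Big(5x_j^4-\frac{5q\,\bar x_j}{1+|x|^2}\Big)dx_j .
\]
On $\{x_j=0\}$ the coefficient of $dx_j$ vanishes. Moreover $dx_j$ is orthogonal there to the other $dx_m$, since rotation of $x_j$ is an isometry. So the Hermitian product of $dx_j$ and $\beta$ is a smooth function vanishing on $\{x_j=0\}$, and is $O(|x_j|)$. The form $2\partial\log|P|$ is $\sum dx_j/x_j$ plus a smooth form, so its product with $\beta$ is bounded. Thus $|q|\,|\langle a,b\rangle|$ is bounded, and $|Q|\le|q|$ gives the third inequality.

Scaling the metric does not change $V$, so we may assume that $\omega$ is cohomologous to the Fubini-Study form. Its moment map $\mu$ can then be normalized to have image $\Delta$, with $\omega=\frac12\sum d\mu_j\wedge d\theta_j$. We use the standard description of toric K\"ahler metrics \cite[Section 2.2 and Theorem 2.8]{Ab}. It says that, in the coordinates $\mu_1,\dots,\mu_4$,
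\[
\log|z_j/z_5|=\frac{\partial}{\partial\mu_j}\Big(\tfrac12\sum_{m=1}^5\mu_m\log\mu_m+h\Big),
\]
with $h$ smooth on the closed simplex. It follows that $\rho_j=\mu_jh_j(\mu)$, with each $h_j$ smooth and positive on $\Delta$. Extend the $h_j$ to a neighborhood of $\Delta$, and use $\mu$ as the action coordinates in Section 3.3. Then
\[
Q=\sum_j h_j(\mu)^{5/2}\max(\mu_j,0)^{5/2}e^{5i\theta_j}
\]
has the same regularity as before, and (\ref{key}) holds for $\dot\mu_j$. The maps $\mu$ and $\rho$ have the same fibers and differ by a face-preserving homeomorphism of $\Delta$. The rest of the proof applies as written.
\end{pf}

\section{Comparison}
The fibration, the vector field $V$ and the list of fibers are due to Ruan \cite{R1}. He also points out that the gradient of the real part of a holomorphic function is the Hamiltonian field of its imaginary part. We have applied this to $\log s$ rather than to $s$. The space $\Delta\times\TT$ is the real oriented blow-up of $\PP^4$ along $X_\infty$, and $N$ is the part off $B$ of the Kato-Nakayama model of the nearby fiber \cite{KN,Ar}. Transporting Lagrangian tori from such a boundary is the method of \cite{FP}, where the space is enlarged and the K\"ahler form is modified to make the transport possible. The point of (\ref{key}) is that in our situation the original flow already extends.

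The proof in \cite[Theorem 8.2]{R2} rests on three pieces of machinery: perturbation theory for singular vector fields (Sections 3--5 there), symplectic deformation of configurations of submanifolds (Section 6), and toroidal metrics (Section 7). Here (\ref{key}) and Lemma \ref{est} replace all three. In particular, the deformation of the K\"ahler form near $\Sigma$ called for in \cite[Section 3.3]{R1} is not needed. The reason is the third inequality of Lemma \ref{est}, which reflects the fact that the Fermat hypersurface $\{Q=0\}$ meets the coordinate hyperplanes orthogonally.

This orthogonality is special. The machinery of \cite{R2} also applies to more general pencils, and leads to fibrations whose singular locus is a graph. We make no claim about those further results.

\begin{thebibliography}{9}
\bibitem{Ab}
Abreu, M., ``K\"ahler geometry of toric manifolds in symplectic coordinates'', Fields Inst. Commun. 35 (2003), 1--24; arXiv:math/0004122.

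\bibitem{Ar}
Arg\"uz, H., ``Real loci in (log-) Calabi-Yau manifolds via Kato-Nakayama spaces of toric degenerations'', arXiv:1610.07195.

\bibitem{FP}
Fern\'andez de Bobadilla, J. and Pe{\l}ka, T., ``Fibrations by Lagrangian tori for maximal Calabi-Yau degenerations and beyond'', arXiv:2312.13248.

\bibitem{HK}
Harada, M. and Kaveh, K., ``Integrable systems, toric degenerations and Okounkov bodies'', Invent. Math. 202 (2015), 927--985.

\bibitem{KN}
Kato, K. and Nakayama, C., ``Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over ${\bf C}$'', Kodai Math. J. 22 (1999), 161--186.

\bibitem{R1}
Ruan, W.-D., ``Lagrangian torus fibration of quintic Calabi-Yau hypersurfaces I: Fermat quintic case'', arXiv:math/9904012.

\bibitem{R2}
Ruan, W.-D., ``Lagrangian torus fibration of quintic Calabi-Yau hypersurfaces II: Technical results on gradient flow construction'', J. Symplectic Geom. 1 (2002), 435--521; arXiv:math/0411264.

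\bibitem{SYZ}
Strominger, A., Yau, S.-T. and Zaslow, E., ``Mirror symmetry is T-duality'', Nuclear Physics B 479 (1996), 243--259.
\end{thebibliography}
\end{document}
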